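\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bB}{\ov{\mathcal B}}
\newcommand{\bT}{\ov{\mathcal T}}
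\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Mb}{\ov{\mathcal M}_{g,n}}
\newcommand{\Sbar}{\ov{\mathcal S}_{g,n}}
\newcommand{\Mt}{\ov M^{\trop}_{g,n}}
\newcommand{\St}{\ov S^{\trop}_{g,n}}
\newcommand{\Man}{\ov M^{\an}_{g,n}}
\newcommand{\San}{\ov S^{\an}_{g,n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Euler circuits and spin curves]{Euler circuits and the skeleton of
the moduli space of spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caporaso, Melo and Pacini proved that the strata of the moduli space of
stable spin curves are irreducible, and deduced that its skeleton is the
moduli space of spin tropical curves. We give a short proof of these
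results, the same in every characteristic other than $2$. An Euler circuit
reduces the problem in one step to a cycle of rational and elliptic curves,
whose theta characteristics can be parametrized by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}
A normal crossings compactification of a moduli space has a skeleton, a cone
complex onto which its Berkovich analytification retracts
\cite{Thu07,ACP15}. To compute the skeleton one must find the connected
boundary strata, and the monodromy of the branches of the boundary along each
of them. Abramovich, Caporaso and Payne did this for $\Mb$ in \cite{ACP15},
and obtained the moduli space of tropical curves.

Our subject is the space $\Sbar$ of stable spin curves of Cornalba
\cite{Cor89} and Jarvis \cite{J98,J00}. Caporaso, Melo and Pacini
\cite{CMP} attached a \emph{spin graph} to every stable spin curve, and proved
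that the skeleton of $\Sbar$ is the space of spin graphs with edge lengths.
For later developments see \cite{APT,APS,CH}.

The difficulty in their theorem is to show that the spin curves whose spin
graph is identified with a given one form an irreducible family. The proof in
\cite[Sect.~4]{CMP}, the only one we know of, is an induction on the dimension
of the stratum. The inductive step adds one edge, chosen by a case analysis
which must also control the automorphisms of the graph. One initial case is
that of smooth curves, quoted from \cite{Cor89,J00}. Another is a class of
``basic'' graphs, for which the theta characteristics are listed and then
connected by lifting paths in characteristic zero; a specialization argument
gives positive characteristic.

We argue instead as follows.
\begin{enumerate}[(1)]
\item We embed the family in a smooth proper stack, each component of which
surjects onto a product of moduli spaces of stable curves. It is then enough
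to connect the spin structures on one degenerate curve of our choice.
\item After cutting the graph into pieces, all its degrees are even. We choose
the degeneration which unrolls an Euler circuit into a polygon and spreads the
genus along it in units of one. The new edges form a forest, so only one spin
graph can occur in the limit.
\item On the resulting cycle of curves, a theta characteristic of given parity
is a solution $r$ of $2r\sim p+q$ on each elliptic component $(Z,p,q)$. These
data form an irreducible family, because $r$ and $p$ determine $q$.
\end{enumerate}
There is no induction, no lifting of paths and no change of characteristic.
The irreducibility of the spaces of even and odd smooth spin curves is not
assumed; it is part of the conclusion.

Several ingredients come from \cite{CMP}: the definitions, the cutting into
pieces, the principle behind (1), which is used there in each inductive step,
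and the plan for passing from irreducibility to the skeleton, itself modelled
on \cite{ACP15}. The formula $\cO(\sum r_i)$ for the odd theta characteristics
in (3) also appears in \cite[Lm.~4.1.4]{CMP}. What we add is the degeneration
(2), and the parametrization (3) as a substitute for monodromy. No result of
\cite{CMP} is used. The background on moduli spaces and skeletons that we
quote is stated in Facts~\ref{fact:M}, \ref{fact:S} and \ref{fact:ACP}; all of
it is needed in \cite{CMP} too.

\subsection{Outline of the paper}
Section~\ref{sec:graphs} recalls spin graphs $\tau=(G,P,s)$ and the tropical
moduli space $\St$. In Section~\ref{sec:spin} we introduce the stack
$\cT_\tau$ of spin curves whose spin graph is identified with $\tau$, and its
compactification $\bT_\tau$. Section~\ref{sec:irr} is the core of the paper
and proves the next two statements, which contain
\cite[Thms.~3.4.3, 4.2.3, 4.2.4]{CMP}.

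\begin{thmA}
For every stable spin graph $\tau$, the stacks $\cT_\tau$ and $\bT_\tau$ are
non-empty and irreducible.
\end{thmA}

\begin{thmB}
The strata of the toroidal embedding $\cS_{g,n}\subset\Sbar$ are the loci
$\cS_\tau$ of spin curves with a given spin graph. They are irreducible, the
codimension of $\cS_\tau$ is the number of edges of $\tau$, and its closure is
the union of the $\cS_{\tau'}$ such that $\tau'$ contracts to $\tau$.
\end{thmB}

In Section~\ref{sec:trop} we obtain the main theorem,
\cite[Thm.~C and Thm.~5.2.2]{CMP}. Here $\ov\Sigma$ denotes the skeleton and
$\mathbf p$ the retraction onto it.

\begin{thmC}
There is an isomorphism of extended generalized cone complexes
$\Phi_{\cS}\colon\ov\Sigma(\Sbar)\to\St$, which identifies the finite parts
and makes the following diagram commute:
\[
\begin{CD}
\San @>{\mathbf p_{\cS}}>> \ov\Sigma(\Sbar) @>{\Phi_{\cS}}>> \St\\
@V{\pi^{\an}}VV @V{\ov\Sigma(\pi)}VV @VV{\pi^{\trop}}V\\
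\Man @>{\mathbf p_{\cM}}>> \ov\Sigma(\Mb) @>{\Phi_{\cM}}>> \Mt .
\end{CD}
\]
The tropicalization map $\Trop_{\cS}$ is well defined and equals the
composition of the top row. The composition of the bottom row is
$\Trop_{\cM}$.
\end{thmC}

\subsection{Graphs, cycles and contractions}\label{sub:graphs}
A graph $G$ has vertices $V(G)$, edges $E=E(G)$, each made of two half-edges,
labelled legs, and a weight function $w\colon V(G)\to\ZZ_{\ge0}$. Its genus is
$b_1(G)+\sum w(v)$. Let $n(v)$ count the half-edges and legs at $v$. We call
$G$ \emph{stable} if it is connected and $2w(v)-2+n(v)>0$ for all $v$.

For $F\subset E$, the graph $G/F$ is obtained by collapsing the edges in $F$
and weighting each vertex by the genus of its preimage. A \emph{contraction}
$\gamma\colon G\to H$ is a set $F$ together with an isomorphism $G/F\cong H$.
It gives an inclusion $E(H)\subset E(G)$. Isomorphisms are the contractions
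with $F=\emptyset$.

A set $P\subset E$ is \emph{cyclic} if it has an even number of half-edges at
each vertex. Cyclic sets are closed under symmetric difference. They are
disjoint unions of cycles, so they contain no separating edge, and a cyclic
set inside a forest is empty. If $G$ is connected and $E$ is cyclic, then $G$
has an \emph{Euler circuit}, a closed walk using every edge exactly once. See
\cite[Sects.~1.8, 1.9]{Die}.

\subsection{Algebraic curves}
We work over an algebraically closed field $k$ with
$\operatorname{char}k\ne2$, and assume $2g-2+n>0$. Unless we say otherwise,
the points of a stack are its $k$-points up to isomorphism. Curves are nodal
and projective, and their marked points are left out of the notation. We
write $G_X$ for the dual graph of $X$. A \emph{theta characteristic} on $X$ is
a line bundle $L$ with $L^2\cong\omega_X$; its \emph{parity} is that of
$h^0(X,L)$. If one exists, then $\omega_X$ has even degree on every component,
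which means that $E(G_X)$ is cyclic.

Let $G$ be stable of genus $g$ with $n$ legs, and let $\cM_G\subset\Mb$ be the
locus of curves with dual graph isomorphic to $G$. Put
\[
\cB_G=\prod_{v\in V(G)}\cM_{w(v),n(v)}\ \subset\
\bB_G=\prod_{v\in V(G)}\ov{\cM}_{w(v),n(v)} .
\]
Gluing along the edges gives a morphism $\bB_G\to\Mb$. A point of $\bB_G$ is
the same as a stable curve $X$ with a contraction $\gamma\colon G_X\to G$,
which we call a \emph{marking}.

\begin{fact}[{\cite{DM69,Knu83}; see \cite[Sect.~XII.10]{ACG11},
\cite[Sect.~3.4]{ACP15}}]\label{fact:M}
The stack $\bB_G$ is smooth, proper and irreducible. \'Etale locally at
$(X,\gamma)$, the gluing morphism is the inclusion of the locus where the
nodes in $E(G)\subset E(G_X)$ persist. It restricts to an $\Aut(G)$-torsor
$\cB_G\to\cM_G$, and $\cM_G$ is open and closed in the locus of curves with
exactly $|E(G)|$ nodes.
\end{fact}

\section{Spin graphs and their tropical moduli}\label{sec:graphs}
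The definitions in this section are those of \cite[Sect.~2]{CMP}.

\subsection{Spin graphs}
Let $G$ be stable and $P\subset E$ cyclic. Cut every edge outside $P$ into two
legs. This breaks $G$ into stable graphs $G_v$, indexed by $v\in V(G/P)$, which
we call the \emph{pieces} of $(G,P)$.

\begin{defi}
A \emph{stable spin graph} is a triple $\tau=(G,P,s)$, with $G$ and $P$ as
above, where $s\colon V(G/P)\to\ZZ/2\ZZ$ vanishes at $v$ whenever $G_v$ has
genus $0$. Its \emph{pieces} are the spin graphs $\tau_v=(G_v,E(G_v),s(v))$.
\end{defi}

When $P=E$ there is one piece, and we regard $s$ as an element of $\{0,1\}$.

Given a contraction $\gamma\colon G\to H$, the set $Q=P\cap E(H)$ is cyclic.
We put $\gamma_*\tau=(H,Q,s')$, where $s'$ is obtained by summing $s$ over the
fibers of $V(G/P)\to V(H/Q)$, and say that $\gamma$ \emph{contracts} $\tau$ to
$\gamma_*\tau$. This operation is compatible with composition. The stabilizer
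of $\tau$ in $\Aut(G)$ is written $\Aut(\tau)$.

\subsection{Spin tropical curves}
Let $\ov\RR_{\ge0}=\RR_{\ge0}\cup\{\infty\}$ and
$\ov\sigma_\tau=\ov\RR_{\ge0}^{\,E}$. A contraction $\tau\to\tau'$ gives a face
map $\ov\sigma_{\tau'}\to\ov\sigma_\tau$, extension by zero. The extended
generalized cone complex
\[
\St=\varinjlim\ov\sigma_\tau
\]
is the colimit over all stable spin graphs of genus $g$ with $n$ legs and all
contractions. Its points are the \emph{extended spin tropical curves}
$(\tau,\ell)$, with $\ell\colon E\to\RR_{>0}\cup\{\infty\}$, up to isomorphism.
Its finite part is $S^{\trop}_{g,n}$. The same construction with stable graphs
gives $\Mt$.

Doubling the coordinates in $E\ssm P$ is an integral linear map on each cone,
and commutes with the face maps. It therefore defines a morphism of extended
generalized cone complexes $\pi^{\trop}\colon\St\to\Mt$.

\section{Marked stable spin curves}\label{sec:spin}

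\subsection{Stable spin curves and their dual graphs}
Let $X$ be stable of genus $g$ and let $R$ be a set of nodes. Write $X^\nu_R$
for the normalization at $R$. Let $\wh X$ be obtained from it by joining the
two preimages of each node in $R$ by a copy of $\PP^1$, called
\emph{exceptional}. A \emph{spin structure} on $X$ consists of such a curve
$\wh X$, a line bundle $\wh L$ of degree $g-1$ having degree $1$ on each
exceptional component, and a map $\alpha\colon\wh L^2\to\omega_{\wh X}$ which
is invertible off those components. Families of these objects form the stack
$\Sbar$ of \emph{stable spin curves}, with its forgetful morphism
$\pi\colon\Sbar\to\Mb$.

\begin{fact}\label{fact:S}
The stack $\Sbar$ is smooth, proper and Deligne--Mumford.
\begin{enumerate}[(a)]
\item Restriction of $\wh L$ to $X^\nu_R$ identifies the isomorphism classes
of spin structures on $X$ with the pairs $(R,L)$, where $L$ is a theta
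characteristic on $X^\nu_R$. Moreover $h^0(\wh L)=h^0(L)$.
\item Let $y=(X,R,L)\in\Sbar$. There are \'etale coordinates $(u_i)$ centered
at $y$ and $(t_i)$ centered at $\pi(y)$, indexed by a set containing $E(G_X)$,
such that
\[
\pi^*t_i=u_i^2\quad(i\in R),\qquad\pi^*t_i=u_i\quad(i\notin R).
\]
The universal deformation of $X$ has equation $ab=t_e$ at the node $e$, and
the universal family of curves $\wh X$ has equation $ab=u_e$ at each of the
one or two nodes over $e$.
\item The parity of $h^0(\wh L)$ is locally constant in families.
\end{enumerate}
\end{fact}

For the stack and for (a), (b), see \cite{Cor89} and \cite[Sect.~3]{CCC07}, and
\cite{J98}, \cite[Sect.~2]{J00} in every characteristic other than $2$. Part
(d) is Mumford's theorem \cite{Mum71}, extended to singular curves in
\cite{Har82,Cor89}. Mumford's proof applies over $k$ without change. Indeed,
take a large reduced divisor $D$ in the smooth locus of the non-exceptional
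components. Then $H^0(\wh L)$ is the intersection of $H^0(\wh L(D))$ and
$H^0(\wh L/\wh L(-D))$, two maximal isotropic subspaces of
$H^0(\wh L(D)/\wh L(-D))$ for the non-degenerate form
$f\mapsto\sum\Res\alpha(f^2)$, and the dimension of such an intersection is
locally constant modulo $2$.

Let $y=(X,R,L)$. The set $P=E(G_X)\ssm R$ is cyclic, and the pieces of
$(G_X,P)$ are the dual graphs of the connected components of $X^\nu_R$. Let
$s$ record the parity of $L$ on each of them. A component of genus $0$ is a
$\PP^1$ carrying $\cO(-1)$, so $s$ vanishes there. Thus $\tau(y)=(G_X,P,s)$ is
a stable spin graph, the \emph{dual spin graph} of $y$.

\subsection{Markings}
For a stable graph $G$ set
\[
\bT_G=\bigl(\bB_G\times_{\Mb}\Sbar\bigr)_{\red},
\]
and let $\cT_G$ be the preimage of $\cB_G$. A point of $\bT_G$ is a pair
$(y,\gamma)$, with $y=(X,R,L)$ a spin curve and $\gamma\colon G_X\to G$ a
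marking. Its \emph{type} is the spin graph $\gamma_*\tau(y)$. For
$\tau=(G,P,s)$, let $\bT_\tau\subset\bT_G$ and $\cT_\tau\subset\cT_G$ be the
loci where the type is equal to $\tau$.

\begin{prop}\label{prop:T}
Let $\tau=(G,P,s)$ be a stable spin graph.
\begin{enumerate}[(a)]
\item $\bT_G$ is smooth and proper, $\cT_G$ is dense in it, and each of its
connected components surjects onto $\bB_G$.
\item $\bT_\tau$ is open and closed in $\bT_G$.
\item $\bT_\tau$ is homeomorphic to $\prod_{v\in V(G/P)}\bT_{\tau_v}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Use the coordinates of Fact~\ref{fact:S} at a point $(y,\gamma)$. By
Fact~\ref{fact:M}, the stack $\bB_G$ is given by $t_e=0$ for $e\in E(G)$. Hence
$\bT_G$ is given by $u_e=0$ for $e\in E(G)$. This is smooth, and the complement
of $\cT_G$ is a union of coordinate hyperplanes. The map to $\bB_G$ squares
some of the remaining coordinates, so it is flat. It is also proper. The image
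of a connected component is therefore open and closed in the connected stack
$\bB_G$.

(b) As $u_e$ vanishes on $\bT_G$ for $e\in E(G)$, the one or two nodes of
$\wh X$ over $e$ persist. So the cyclic set in the type is locally constant.
Where it equals $P$, remove from the universal curve the exceptional
components over $E(G)\ssm P$, and mark the attaching points. We obtain one
family of connected pointed curves for each $v\in V(G/P)$. For degree reasons
$\alpha$ vanishes on exceptional components, hence along the attaching
sections, the base being reduced. So it factors through the dualizing sheaves
of the new families, and makes them families of stable spin curves. The value
at $v$ of the function in the type is the parity of the $v$-th family, which
is locally constant by Fact~\ref{fact:S}(d).

(c) The $v$-th family is marked by $G_v$ and has type $\tau_v$. We get a
morphism of proper stacks $\bT_\tau\to\prod\bT_{\tau_v}$ over
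$\bB_G=\prod\bB_{G_v}$. By Fact~\ref{fact:S}(a) it is bijective on points, so
it is a homeomorphism.
\end{proof}

In particular, $\cT_\tau$ is irreducible if and only if $\bT_\tau$ is, and this
happens exactly when $\bT_\tau$ is non-empty and connected. Note also that a
contraction $\tau'\to\tau$ gives a morphism $\bT_{\tau'}\to\bT_\tau$, by
composing markings.

\section{Irreducibility of the strata}\label{sec:irr}

\subsection{Two special cases}
A \emph{necklace} is a graph which is a single cycle, possibly of length one
or two, and in which each vertex has either weight $0$ and one leg, or weight
$1$ and no legs.

\begin{prop}\label{prop:necklace}
Let $\tau=(G,E,s)$ be a stable spin graph, where $G$ has genus $0$ or is a
necklace. Then $\bT_\tau$ is non-empty and irreducible, and $h^0(L)=s$ at every
point of $\cT_\tau$.
\end{prop}

\begin{proof}
In genus $0$ every node is separating, so every stable curve has exactly one
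spin structure, and it has no sections. The proper map $\bT_\tau\to\bB_G$ is
then a homeomorphism.

Let $G$ be a necklace. A curve $X\in\cB_G$ is made of smooth curves
$(Z_i,p_i,q_i)$, for $i\in\ZZ/m\ZZ$, by gluing $q_i$ to $p_{i+1}$. The rational
ones have three special points, hence no moduli. Let $I$ index the elliptic
ones. For $i\in I$, call $r_i\in Z_i$ a \emph{midpoint} if $2r_i\sim p_i+q_i$.
Since $p_i\ne q_i$, a midpoint differs from both.

Choose a midpoint $r_i$ for each $i\in I$, and set $D=\sum r_i$. On $Z_i$ there
is a unique differential with residue $1$ at $p_i$ and with divisor
$2r_i-p_i-q_i$ if $i\in I$, or $-p_i-q_i$ if $i\notin I$. Its residue at $q_i$
is $-1$. These differentials thus glue to a section of $\omega_X$, which gives
a canonical isomorphism
\begin{equation}\label{eq:omega}
\cO_X(2D)\cong\omega_X .
\end{equation}

The line bundles on $X$ which are trivial on every $Z_i$ are the bundles
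$N_\lambda$, for $\lambda\in k^*$, with gluing constant $\lambda$ at one fixed
node and $1$ at the others. As $h^0(Z_i,\cO(r_i))=1$, a section of
$N_\lambda(D)$ is constant on each $Z_i$. Going once around the cycle, we find
\begin{equation}\label{eq:h0}
h^0(N_1(D))=1,\qquad h^0(N_\lambda(D))=0\quad(\lambda\ne1).
\end{equation}

Now let $L$ be any theta characteristic on $X$. Its pull-back to $Z_i$ is a
square root of $\omega_{Z_i}(p_i+q_i)$. So it is trivial for $i\notin I$, and is
$\cO(r_i)$ for a unique midpoint $r_i$ if $i\in I$. Hence $L=N_\lambda(D)$ for
some $D$ as above, and $\lambda=\pm1$ by \eqref{eq:omega}. By \eqref{eq:h0},
the theta characteristics of parity $s$ are exactly the bundles $N_\lambda(D)$
with $\lambda=(-1)^{s+1}$, and they have $h^0=s$.

Let $\cU$ be the stack of curves $(Z,p,q)\in\cM_{1,2}$ with a midpoint $r$. The
construction of $X$, of $N_\lambda(D)$ and of \eqref{eq:omega} works in
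families, and so gives a surjective morphism $\cU^I\to\cT_\tau$. Take $r$ as
the origin of $Z$. Then the midpoint condition reads $q=-p$, so $\cU$ is the
non-empty open substack
\[
\{(Z,r,p):\ 2p\ne0\}\subset\cM_{1,2}.
\]
Therefore $\cU^I$ is irreducible, and so are $\cT_\tau$ and $\bT_\tau$.
\end{proof}

\subsection{Proof of the irreducibility}
The next lemma produces the degeneration to a necklace.

\begin{lemma}\label{lem:euler}
Let $G$ be a stable graph with at least two legs at every vertex, such that
$E=E(G)$ is cyclic and non-empty. There are a stable graph $G'$ and a
contraction $\delta\colon G'\to G$ with the following properties.
\begin{enumerate}[(a)]
\item Exactly one cyclic set $C\subset E(G')$ contains $E$.
\item One piece of $(G',C)$ is a necklace, and the others have genus $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,e_1,v_2,\dots,v_m,e_m,v_1$ be an Euler circuit. It visits every
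vertex, so we can choose integers $a_j\ge0$ with $\sum_{j:\,v_j=v}a_j=w(v)$ for
all $v$.

For each $j\in\ZZ/m\ZZ$ take a path with $a_j+1$ vertices. Give weight $0$ to
its first vertex, $x_j$, and weight $1$ to the others. Join the last vertex of
this path to $x_{j+1}$ by the edge $e_j$. The result is a cycle $C$ containing
$E$. Next, for each $v\in V(G)$ add a vertex $c_v$ of weight $0$ carrying the
legs of $v$, and join it by an edge to every $x_j$ with $v_j=v$. This is $G'$.

Every vertex of weight $0$ has at least three half-edges and legs, so $G'$ is
stable. The edges outside $E$ form a forest $F$, with one tree for each $v$,
containing $c_v$ and of total weight $w(v)$. Hence $G'/F=G$. If $C'$ is cyclic
and contains $E$, then the symmetric difference of $C$ and $C'$ is a cyclic
subset of $F$, so it is empty. This proves (a). Cutting the edges at the
vertices $c_v$ leaves these vertices and a necklace, which proves (b).
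\end{proof}

\begin{example}
Let $G$ have two vertices of weight $0$, each with two legs, joined by four
edges. Then $C$ is a square, and each pair of opposite corners is joined to
one of the $c_v$. A curve with dual graph $G$ has four odd theta
characteristics. As it degenerates to a curve with dual graph $G'$, all four
tend to the same spin structure, given by the trivial bundle on the square of
rational curves.
\end{example}

\begin{thm}\label{thm:irr}
For every stable spin graph $\tau=(G,P,s)$, the stacks $\bT_\tau$ and
$\cT_\tau$ are non-empty and irreducible.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:T}(c) we may assume $P=E$. If $\tau^+$ is obtained
from $\tau$ by adding legs, then forgetting the new points is a surjection
$\cT_{\tau^+}\to\cT_\tau$. So we may also assume that every vertex has at least
two legs. It suffices to find a non-empty connected subset of $\bT_\tau$ which
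meets all its connected components.

\smallskip
\emph{Case 1: $E\ne\emptyset$.}
Take $G'$, $\delta$ and $C$ from Lemma~\ref{lem:euler}. Exactly one spin graph
$\tau'$ on $G'$ satisfies $\delta_*\tau'=\tau$. Indeed, its cyclic set must be
$C$, and its function must vanish on the pieces of genus $0$, hence take the
value $s$ on the necklace. By Propositions~\ref{prop:T}(c)
and~\ref{prop:necklace}, $\bT_{\tau'}$ is non-empty and irreducible.

Fix a curve $X$ with dual graph $G'$. By Proposition~\ref{prop:T}(a) and (b),
every connected component of $\bT_\tau$ has a point $(y,\delta)$ over
$(X,\delta)\in\bB_G$. Then $\delta_*\tau(y)=\tau$, so $\tau(y)=\tau'$. Thus
every component meets the image of $\bT_{\tau'}\to\bT_\tau$.

\smallskip
\emph{Case 2: $E=\emptyset$.}
Here $\bT_\tau$ is the part of $\Sbar$ of parity $s$. This case is classical,
but it follows quickly from the first. By Proposition~\ref{prop:necklace} we
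may assume $g\ge1$. Let $G_0$ have one vertex, of weight $g-1$, one loop and
$n$ legs, and put $\tau_0=(G_0,E(G_0),s)$. By Case~1 the image of
$\bT_{\tau_0}\to\bT_\tau$ is non-empty and connected. It contains every spin
curve of parity $s$ whose cyclic set is non-empty: an edge of that set is not
separating, so contracting all other edges gives $\tau_0$. It remains to find
such a spin curve in each connected component $W$ of $\bT_\tau$.

By Proposition~\ref{prop:T}(a), $W$ has a point over a curve $Y\cup Z$, where
$Y$ is smooth of genus $g-1$ and carries the marked points, and $Z$ is an
elliptic curve attached at its origin $o$. As the node is separating, this
point is given by theta characteristics $L_Y$ on $Y$ and $\cO(a-o)$ on $Z$,
with $2a\sim2o$. Write $Z$ as a member of the Legendre family
\[
Z_\lambda\colon\ z^2=x(x-1)(x-\lambda),\qquad\lambda\in\mathbb A^1\ssm\{1\},
\]
with $o$ at infinity and with $a=o$ or $a=(1,0)$. Throughout this family $a$
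and $o$ are smooth points, and $\cO(2a-2o)\cong\cO\cong\omega$ by means of the
function $1$ or $x-1$ and the form $dx/z$. Join $(Z_\lambda,\cO(a-o))$ to
$(Y,L_Y)$ by an exceptional component. We get a connected family of spin
curves, which lies in $W$. At $\lambda=0$ the node of $Z_0$ belongs to the
cyclic set.
\end{proof}

This proves Theorem A. The stack $\wh{\cS}_{(G,P,s)}$ of
\cite[Thm.~4.2.3]{CMP} is by definition $\prod_v\cT_{\tau_v}$, so it is
irreducible as well.

\subsection{The stratification}
By Fact~\ref{fact:S}(b), the boundary $\Sbar\ssm\cS_{g,n}$ has local equation
$\prod_{e\in E(G_X)}u_e=0$. So it has normal crossings, its branches correspond
to the nodes of $X$, and $\cS_{g,n}\subset\Sbar$ is a toroidal embedding. Its
\emph{strata} are the connected components of the loci where the number of
branches is constant. Let $\cS_\tau$ be the reduced locus of points $y$ with
$\tau(y)\cong\tau$. The following contains Theorem B.

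\begin{thm}\label{thm:strata}
Let $\tau=(G,P,s)$ be a stable spin graph of genus $g$ with $n$ legs.
\begin{enumerate}[(a)]
\item $\cS_\tau$ is a stratum. It is irreducible of codimension $|E|$, and
$\cT_\tau\to\cS_\tau$ is a connected $\Aut(\tau)$-torsor.
\item A point $y$ is in the closure of $\cS_\tau$ if and only if $\tau(y)$
contracts to $\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
By Fact~\ref{fact:M} and base change, $\cT_G\to\pi^{-1}(\cM_G)_{\red}$ is an
$\Aut(G)$-torsor. The group acts by changing the marking, so it permutes the
open and closed substacks $\cT_\tau$ as it permutes the types. Hence the image
$\cS_\tau$ of $\cT_\tau$ is open and closed in $\pi^{-1}(\cM_G)$, and so in the
locus with $|E|$ branches, and $\cT_\tau$ is an $\Aut(\tau)$-torsor over it.
Now (a) follows from Theorem~\ref{thm:irr}.

As $\bT_\tau$ is proper and $\cT_\tau$ is dense in it, the closure of
$\cS_\tau$ is the image of $\bT_\tau$. By the definition of the type, this is
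(b).
\end{proof}

\subsection{Sections of general theta characteristics}
The necklace also gives \cite[Prop.~4.3.1]{CMP}.

\begin{prop}
If $X$ is general in $\cM_G$, then a spin structure on $X$ with dual spin
graph $(G,P,s)$ has $h^0(\wh L)=\#\{v:s(v)=1\}$.
\end{prop}

\begin{proof}
Both sides add over the pieces and do not depend on the legs, so the
reductions in the proof of Theorem~\ref{thm:irr} apply. That proof exhibits a
point of $\bT_\tau$ whose pieces are a necklace and graphs of genus $0$. There
$h^0=s\le1$, by Proposition~\ref{prop:necklace}. By semicontinuity and parity,
$h^0=s$ outside a proper closed subset of the irreducible stack $\bT_\tau$.
This subset has smaller dimension than $\cM_G$, so it does not dominate it.
\end{proof}

\section{The skeleton and the tropicalization map}\label{sec:trop}

\subsection{The tropicalization map}
Give $k$ the trivial valuation. Let $\cY$ be a proper Deligne--Mumford stack,
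and $Y^{\an}$ the analytification of its coarse space. A point of $Y^{\an}$ is
represented by a morphism $\psi\colon\Spec A\to\cY$, where $A$ is the valuation
ring of a complete, algebraically closed non-Archimedean extension of $k$.

For $\cY=\Sbar$, this is a spin curve $(\wh{\mathcal X},\wh{\mathcal L})$ over
$A$. Let $\tau$ be the dual spin graph of its special fiber. For each edge $e$
choose a node of that fiber over $e$, and an \'etale local equation $ab=h_e$
of $\wh{\mathcal X}$ there, with $h_e\in A$. Following \cite{CMP}, set
\[
\Trop_{\cS}(\psi)=\bigl(\tau,\ e\mapsto\val h_e\bigr)\in\St .
\]
The ideal $(h_e)$ does not depend on the equation, since the relative singular
locus near the node is $\Spec A/(h_e)$. Independence of the other choices will
come out of the proof of Theorem C. The map $\Trop_{\cM}\colon\Man\to\Mt$ is
defined in the same way from stable curves.

\subsection{The skeleton}
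Assume that $\cY$ is also smooth, with a normal crossings boundary. Let
$\Delta_y$ be the set of branches of the boundary at a point $y$. A
\emph{chart} at $y$ is an \'etale neighborhood $U$ on which these branches are
smooth divisors $\{u_e=0\}$, make up the whole boundary, and have irreducible
intersections. Fix a chart at each point, as small as we please. There are two
kinds of natural maps $\Delta_{y'}\to\Delta_y$.
\begin{enumerate}[(i)]
\item The sets $\Delta_y$ form a locally constant \'etale sheaf on each
stratum. So an \'etale path from $y'$ to $y$ in a stratum gives a bijection.
For $y'=y$ these bijections form the \emph{monodromy group}.
\item A lift of $y'$ to the chart at $y$ gives an injection.
\end{enumerate}

\begin{fact}[{\cite[Sect.~6 and Thm.~1.2.1]{ACP15}}]\label{fact:ACP}\
\begin{enumerate}[(a)]
\item The skeleton $\ov\Sigma(\cY)$ is the colimit of the extended cones
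$\ov\RR_{\ge0}^{\,\Delta_y}$ under the face maps given by (i) and (ii). If
$\psi$ lifts to the chart at $y$, the retraction
$\mathbf p\colon Y^{\an}\to\ov\Sigma(\cY)$ sends it to the class of
$(\val\psi^*u_e)_{e\in\Delta_y}$.
\item The analytification of a toroidal morphism $f$ restricts to a morphism
$\ov\Sigma(f)$ of skeletons, which commutes with the retractions.
\item Identifying branches with nodes gives an isomorphism
$\Phi_{\cM}\colon\ov\Sigma(\Mb)\to\Mt$, and
$\Trop_{\cM}=\Phi_{\cM}\circ\mathbf p_{\cM}$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem C]
Use the coordinates of Fact~\ref{fact:S}(b) on the charts of $\Sbar$. Then
$\Delta_y$ is the set of edges of $\tau(y)$.

\smallskip
\emph{Step 1. The maps (i) are those induced by the isomorphisms
$\tau(y)\cong\tau(y')$.}
By Theorem~\ref{thm:strata}, the strata are the $\cS_\tau$. The fiber of the
torsor $\cT_\tau\to\cS_\tau$ over $y$ is the set of isomorphisms
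$\gamma\colon\tau(y)\to\tau$, and the marking trivializes the sheaf of branches
on $\cT_\tau$. So a path which lifts to a path from $(y',\gamma')$ to
$(y,\gamma)$ acts on edges by $\gamma^{-1}\gamma'$. Every path lifts, and every
pair $\gamma,\gamma'$ occurs because $\cT_\tau$ is connected.

\smallskip
\emph{Step 2. The maps (ii) are induced by contractions, and every set of edges
of $\tau(y)$ is contracted by one of them.}
Let $\tau(y)=(G,P,s)$, and let $U$ be the chart at $y$. For $F\subset E$, let
$\gamma_F\colon G\to G/F$ be the contraction, and put
\[
U_F=\{u_e=0\text{ for all }e\in E\ssm F\}\subset U.
\]
For $U$ small enough, $U_F$ is a connected \'etale neighborhood of
$(y,\gamma_F)$ in $\bT_{G/F}$, by the proof of Proposition~\ref{prop:T}(a). By
Proposition~\ref{prop:T}(b) the type is constant on it. Hence, at a point of
$U$ with $\{e\in E:u_e\ne0\}=F$, the dual spin graph is
$(\gamma_F)_*\tau(y)$ and the map (ii) is the inclusion $E\ssm F\subset E$.
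Such points exist for every $F$. By extending $k$, the same description holds
at all geometric points of $U$.

\smallskip
\emph{Step 3. The isomorphism.}
By Steps 1 and 2, the compositions of maps (i) and (ii) are exactly the maps on
edges induced by contractions of dual spin graphs. By Theorem~\ref{thm:irr},
every stable spin graph is the dual spin graph of some point. So the diagrams
defining $\ov\Sigma(\Sbar)$ and $\St$ have the same cones, up to repetition,
and the same face maps. This gives the isomorphism $\Phi_{\cS}$. It is the
identity on each cone, so it identifies the finite parts.

\smallskip
\emph{Step 4. The diagram.}
Let $\psi\colon\Spec A\to\Sbar$ represent a point of $\San$. The charts cover
$\Sbar$ and $A$ is strictly henselian, so $\psi$ lifts to the chart at some
$y$; write $\tau(y)=(G,P,s)$. Put $\ell(e)=\val\psi^*u_e$ and
$F=\{e\in E:\ell(e)=0\}$. By Fact~\ref{fact:ACP}(a),
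\[
\Phi_{\cS}\,\mathbf p_{\cS}(\psi)
=\bigl((\gamma_F)_*\tau(y),\ \ell|_{E\ssm F}\bigr).
\]
By Step 2, $(\gamma_F)_*\tau(y)$ is the dual spin graph of the special fiber of
$\psi$. By Fact~\ref{fact:S}(b), we can take $h_e=\psi^*u_e$ at each node over
$e$. So the right side is $\Trop_{\cS}(\psi)$. Thus $\Trop_{\cS}$ is well
defined and equals $\Phi_{\cS}\circ\mathbf p_{\cS}$.

Finally, $\pi$ is toroidal by Fact~\ref{fact:S}(b), so the left square commutes
by Fact~\ref{fact:ACP}(b). The valuation of $\psi^*\pi^*t_e$ is $\ell(e)$ for
$e\in P$ and $2\ell(e)$ for $e\notin P$. With Fact~\ref{fact:ACP}(a) and (c),
this says that
\[
\Trop_{\cM}\circ\pi^{\an}=\pi^{\trop}\circ\Trop_{\cS}.
\]
So the outer rectangle commutes. Since $\mathbf p_{\cS}$ is surjective, the
right square commutes too.
\end{proof}

\begin{remark}
The combinatorial properties of $\St$ in \cite[Thm.~A]{CMP} are now immediate.
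Since $\bT_\tau$ surjects onto $\bB_G$, which contains a curve with $3g-3+n$
nodes, every cone is a face of one of dimension $3g-3+n$. Contractions preserve
$\sum_vs(v)$, and the apex of a cone depends only on this sum. So $\St$ has one
connected component for each parity: two if $g>0$, and one if $g=0$. Lastly,
halving the lengths outside $P$ identifies the fiber of $\pi^{\trop}$ over
$\Gamma=(G,\ell)$ with the set of pairs $(P,s)$ on $G$ modulo $\Aut(\Gamma)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACP15} D.~Abramovich, L.~Caporaso, S.~Payne, \emph{The
tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm.
Sup\'er. (4) \textbf{48} (2015), 765--809.

\bibitem{APS} A.~Abreu, M.~Pacini, M.~Secco, \emph{On moduli spaces of roots
in algebraic and tropical geometry}, arXiv:2204.13471.

\bibitem{APT} A.~Abreu, M.~Pacini, D.~Taboada, \emph{The moduli space of
quasistable spin curves}, arXiv:2012.15141.

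\bibitem{ACG11} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of
algebraic curves, Vol.~II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem{CCC07} L.~Caporaso, C.~Casagrande, M.~Cornalba, \emph{Moduli of roots
of line bundles on curves}, Trans. Amer. Math. Soc. \textbf{359} (2007),
3733--3768.

\bibitem{CMP} L.~Caporaso, M.~Melo, M.~Pacini, \emph{Tropicalizing the moduli
space of spin curves}, Selecta Math. (N.S.) \textbf{26} (2020). Statements are
numbered as in arXiv:1902.07803.

\bibitem{CH} L.-J.~L.~Cobigo, M.~A.~Hahn, \emph{Tropical spin Hurwitz
numbers}, arXiv:2610.36390.

\bibitem{Cor89} M.~Cornalba, \emph{Moduli of curves and
theta-characteristics}, in Lectures on Riemann surfaces (Trieste, 1987), World
Scientific, 1989, 560--589.

\bibitem{DM69} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space
of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

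\bibitem{Die} R.~Diestel, \emph{Graph theory}, Grad. Texts in Math. 173,
Springer, 1997.

\bibitem{Har82} J.~Harris, \emph{Theta-characteristics on algebraic curves},
Trans. Amer. Math. Soc. \textbf{271} (1982), 611--638.

\bibitem{J98} T.~J.~Jarvis, \emph{Torsion-free sheaves and moduli of
generalized spin curves}, Compositio Math. \textbf{110} (1998), 291--333.

\bibitem{J00} T.~J.~Jarvis, \emph{Geometry of the moduli of higher spin
curves}, Internat. J. Math. \textbf{11} (2000), 637--663.

\bibitem{Knu83} F.~F.~Knudsen, \emph{The projectivity of the moduli space of
stable curves, II: the stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983),
161--199.

\bibitem{Mum71} D.~Mumford, \emph{Theta characteristics of an algebraic
curve}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{4} (1971), 181--192.

\bibitem{Thu07} A.~Thuillier, \emph{G\'eom\'etrie toro\"{\i}dale et
g\'eom\'etrie analytique non archim\'edienne}, Manuscripta Math. \textbf{123}
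(2007), 381--451.

\end{thebibliography}

\end{document}
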